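\documentclass[aps,pra,onecolumn,notitlepage,10pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Exact canonical pairs and a sharp uncertainty relation\\ in two-transverse-mode DOPOs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Ref.~\cite{PRL} it was found that a Degenerate Optical Parametric Oscillator (DOPO) tuned to the first transverse mode family emits a mode whose orientation diffuses, and that no quadrature of the orthogonal, co-rotating mode exceeds shot noise. In Refs.~\cite{Notes,PRA} this was explained with classical Poisson brackets, which indicate that the rotating quadratures commute and are conjugate to the orientation. Here we treat the problem in the full quantum theory, for any rotationally invariant nonlinearity and any pump level. Inside the cavity, a suitable orientation operator turns the classical brackets into operator identities. Outside, the quadratures do not commute. We compute their spectrum and their commutator exactly, and find that the linearized spectrum is one of minimum uncertainty at every frequency. We then prove that any two measurements of the orientation separated by a time $t$ obey $\langle\sin^2\Delta\theta\rangle\geq(1+\gamma t)\langle\cos\Delta\theta\rangle^2/2N$, where $N$ is the mean photon number and $\gamma$ the field damping rate. The DOPO attains this bound for every $t$ in the limit of large $N$. Its orientation decays at the rate $(\gamma/4N)[1+O(1/N)]$, which we prove with matching upper and lower bounds.
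\end{abstract}

\maketitle

\textit{Statement of the problem}. Navarrete-Benlloch, Rold\'an and de Valc\'arcel \cite{PRL} considered a type I DOPO whose cavity supports two signal modes of orbital angular momentum $\pm1$, with boson operators $a_{\pm1}$ and field damping rate $\gamma$. Above threshold the classical amplitudes are $\rho e^{\mp i\theta}$. They describe a TEM$_{10}$ (bright) mode at an arbitrary angle $\theta$, which diffuses under quantum noise. The orthogonal (dark) mode rotates with it and has quadratures
\begin{equation}
X^{\psi}=\frac{i}{\sqrt2}e^{-i\psi}\left(e^{i\theta}a_{+1}-e^{-i\theta}a_{-1}\right)+\mathrm{H.c.}\label{Xpsi}
\end{equation}
For a local oscillator (LO) of phase $\psi$ that follows the dark mode, the linearized theory gives the noise spectrum
\begin{equation}
V_\psi(\omega)=1-\frac{\sin^2\psi}{1+\Omega^2},\qquad\Omega=\frac{\omega}{2\gamma}.\label{Vlin}
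\end{equation}
Thus $V_0V_{\pi/2}<1$, in apparent conflict with the uncertainty principle. The explanation given in \cite{Notes}, and again in \cite{PRA}, rests on the approximate Poisson brackets
\begin{equation}
\{X^\psi,X^{\psi+\pi/2}\}\approx0,\qquad\{X^\psi,\theta\}\approx-\frac{\sin\psi}{\sqrt2\rho}.\label{Poisson}
\end{equation}

This leaves three questions open. The brackets are classical. They refer to the intracavity field at one time, whereas (\ref{Vlin}) refers to the output field at different times. And they do not say how much noise the orientation must receive. The diffusion rate is known from linearized theories \cite{GH,RD,PRL}. Recently Chen and Clerk \cite{CC} solved the stationary state of a Kerr oscillator with the same symmetry exactly, but their treatment of the diffusion is semiclassical.

To state our results we use the Hermite-Gauss operators $a_1=(a_{+1}+a_{-1})/\sqrt2$ and $a_2=i(a_{+1}-a_{-1})/\sqrt2$, and the plane vectors
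\begin{equation}
\mathbf a=(a_1,a_2),\qquad\mathbf x=\mathbf a+\mathbf a^\dagger,\qquad\mathbf y=-i(\mathbf a-\mathbf a^\dagger).
\end{equation}
With the notation $\mathbf p^\perp=(-p_2,p_1)$, the angular momentum is $L=a_{+1}^\dagger a_{+1}-a_{-1}^\dagger a_{-1}=\frac12\mathbf x^\perp\cdot\mathbf y$. We consider any master equation
\begin{equation}
\dot\varrho=\mathcal L\varrho=\mathcal L_0\varrho+2\gamma\sum_{j=1,2}\mathcal D[a_j]\varrho,\qquad
\mathcal D[c]\varrho=c\varrho c^\dagger-\tfrac12(c^\dagger c\varrho+\varrho c^\dagger c),\label{ME}
\end{equation}
in which the Hamiltonian and the jump operators of $\mathcal L_0$ commute with $L$. They may involve further modes. This class contains the three-mode DOPO of \cite{PRA}, also with detunings or a noisy pump, and the two-mode model of \cite{CC}. Averages refer to a rotationally invariant stationary state with finite moments. We write $N=\langle\mathbf a^\dagger\cdot\mathbf a\rangle>0$, and we choose the optical phase reference so that $M=\langle\mathbf a\cdot\mathbf a\rangle\geq0$. We shall prove four statements.

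(A) Define the operators $R\geq0$ and $e^{i\theta}$ by $Re^{i\theta}=x_1+ix_2$. Then
\begin{equation}
X^\psi=2\sin\psi\,\frac LR,\qquad[X^\psi,X^\varphi]=0,\qquad[X^\psi,e^{i\theta}]=\frac{2\sin\psi}{R}e^{i\theta}.\label{A}
\end{equation}

(B) Let $\mathbf b_{\rm out}$ be the output field. Take as LO the angular derivative $\mathbf x^\perp$ of the intracavity amplitude, so that the output dark quadratures, normalized to shot noise, are
\begin{equation}
j_\psi(t)=\langle\mathbf x^2\rangle^{-1/2}\,\mathbf x^\perp(t)\cdot\left[e^{-i\psi}\mathbf b_{\rm out}(t)+\mathrm{H.c.}\right].\label{j}
\end{equation}
Put $r=\langle\mathbf y^2\rangle/\langle\mathbf x^2\rangle$ and $\epsilon=2/\langle\mathbf x^2\rangle$. Below, at and above threshold, the symmetrized spectrum and the mean commutator are exactly
\begin{equation}
V_\psi(\omega)=1-\frac{(1-r)\sin^2\psi}{1+\Omega^2},\qquad
\int dt\,e^{i\omega t}\langle[j_0(t),j_{\pi/2}(0)]\rangle=2i\,\frac{\epsilon+i\Omega}{1+i\Omega}.\label{B}
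\end{equation}

(C) Let $\theta_1$ be the result of any measurement of orientation on the light emitted before time $0$, and $\theta_2$ that of any such measurement on the light emitted after time $t\geq0$. We require only covariance: rotating the measured light by an angle shifts the result by that angle. Then $\Delta\theta=\theta_2-\theta_1-\theta_0$ satisfies, for every constant $\theta_0$,
\begin{equation}
\langle\sin^2\Delta\theta\rangle\;\geq\;\frac{1+\gamma t}{2N}\,\langle\cos\Delta\theta\rangle^2.\label{C}
\end{equation}

(D) Consider the DOPO of \cite{PRL}, with the pump adiabatically eliminated:
\begin{equation}
\mathcal L_0=\frac{\gamma}{n_0}\mathcal D[\mathbf a\cdot\mathbf a-\sigma n_0].\label{DOPO}
\end{equation}
Here $\sigma>1$ is the pump amplitude relative to threshold, and $n_0=2\gamma\gamma_{\rm p}/\chi^2>1$, with $\gamma_{\rm p}$ the pump damping rate and $\chi$ the nonlinear coupling. The classical photon number is $\bar N=(\sigma-1)n_0$. Let $C(t)$ be the normally and time ordered correlation of $\mathbf x(t)\cdot\mathbf x(0)$, which measures the memory of the orientation. For all $t\geq0$,
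\begin{equation}
0<C(t)\leq C(0)\exp\left[-(1-4\eta)\frac{\gamma t}{4\bar N}\right],\qquad\eta=\frac{\sigma^2}{(\sigma-1)\bar N}.\label{D1}
\end{equation}
As $n_0\to\infty$ at fixed $\sigma$, we have $N=\bar N+O(1)$ and
\begin{equation}
-\lim_{t\to\infty}\frac{\ln C(t)}{t}=\frac{\gamma}{4\bar N}\left[1+O(n_0^{-1})\right],\qquad
\frac{C(t)}{C(0)}=e^{-\gamma t/4\bar N}+O(n_0^{-1/2}),\label{D2}
\end{equation}
the last estimate being uniform in $t$. In this limit, for every fixed $t$, homodyne detection brings the ratio of the two sides of (\ref{C}) arbitrarily close to one.

\medskip
\textit{The orientation operator}. The operator proposed for $e^{i\theta}$ in \cite{Notes} is a square root of the phase-difference operator of \cite{Luis}, and it conserves the total photon number. A rotation by $\pi$, however, is the photon-number parity $e^{i\pi L}$, and it must reverse the sign of $e^{i\theta}$. No number-conserving operator can therefore rotate as an orientation does.

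The pump provides a phase reference, and this suggests the definition in (A). Since $x_1$ and $x_2$ commute, $x_1+ix_2=\sqrt2(a_{-1}+a_{+1}^\dagger)$ is a normal operator, and its polar part $e^{i\theta}$ is unitary. This is the phase operator of Shapiro and Wagner \cite{SW,Hradil}. On the classical solution it gives the angle $\theta$ of the bright mode, with $R=2\sqrt2\rho$.

We work with wave functions of $\mathbf x\in\mathbb R^2$. Then $(R,\theta)$ are polar coordinates, $\mathbf y=-2i\nabla$ and $L=-i\partial_\theta$. With $\mathbf e=\mathbf x^\perp/R=(-\sin\theta,\cos\theta)$, the dark-mode operator is
\begin{equation}
\frac{i}{\sqrt2}\left(e^{i\theta}a_{+1}-e^{-i\theta}a_{-1}\right)=\mathbf e\cdot\mathbf a=\tfrac12\mathbf e\cdot\mathbf x+\tfrac i2\mathbf e\cdot\mathbf y=i\frac LR .
\end{equation}
The order of the factors is immaterial because $\nabla\cdot\mathbf e=0$. The identity holds on smooth functions with compact support away from the origin. These form a core for $L/R$, which is multiplication by $\ell/R$ in the sector $L=\ell$. Inserting it in (\ref{Xpsi}) gives the first relation in (\ref{A}). The other two follow from $[L,R]=0$ and $[L,e^{i\theta}]=e^{i\theta}$.

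The last relation is the periodic form of $[X^\psi,\theta]=-2i\sin\psi/R$. Replacing $R$ by $2\sqrt2\rho$ recovers (\ref{Poisson}).

\medskip
\textit{The detected quadratures}. The calculation closes because only the linear damping changes $L$. A loss from the mode $\pm1$ changes $L$ by $\mp1$, so that
\begin{equation}
\mathcal L^\dagger L=-2\gamma L,\qquad\mathcal L^\dagger L^2=-4\gamma L^2+2\gamma\,\mathbf a^\dagger\cdot\mathbf a .
\end{equation}
In the stationary state this gives the exact moments (see also \cite{Graham})
\begin{equation}
\langle L\rangle=0,\qquad\langle L^2\rangle=N/2.\label{L2}
\end{equation}

We use input-output theory \cite{GC} in It\^o form. The vacuum increments obey $dB_jdB_k^\dagger=\delta_{jk}dt$, and $\mathbf b_{\rm out}dt=\sqrt{2\gamma}\,\mathbf a\,dt-d\mathbf B$. The reservoirs of $\mathcal L_0$ add no noise to $L$, because their jump operators commute with it. Hence
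\begin{equation}
dL=-2\gamma L\,dt+\sqrt{2\gamma}\sum_j\left([L,a_j^\dagger]\,dB_j+[a_j,L]\,dB_j^\dagger\right).\label{dL}
\end{equation}
Since $\mathbf x^\perp\cdot\mathbf a=iL$, the increment $dJ_\psi=\langle\mathbf x^2\rangle^{1/2}j_\psi\,dt$ is
\begin{equation}
dJ_\psi=2\sqrt{2\gamma}\,\sin\psi\,L\,dt-\mathbf x^\perp\cdot\left(e^{-i\psi}d\mathbf B+e^{i\psi}d\mathbf B^\dagger\right).\label{dJ}
\end{equation}

At equal times, $\langle dJ_\psi dJ_\varphi\rangle=\langle\mathbf x^2\rangle e^{i(\varphi-\psi)}dt$. For $t>s$, the increments at time $t$ commute with all earlier operators and have zero mean. Equations (\ref{dL}) and (\ref{dJ}) then give
\begin{equation}
\langle dJ_\psi(t)\,dJ_\varphi(s)\rangle=2\sqrt{2\gamma}\,\sin\psi\;e^{-2\gamma(t-s)}\,\langle L(s+ds)\,dJ_\varphi(s)\rangle\,dt .
\end{equation}
From $[L,a_1^\dagger]=ia_2^\dagger$ and $[L,a_2^\dagger]=-ia_1^\dagger$ we get $\sum_j[L,a_j^\dagger]x_j^\perp=-i\,\mathbf a^\dagger\cdot\mathbf x$, whose mean is $-i(N+M)$. The It\^o rule and (\ref{L2}) now yield
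\begin{align}
\langle L(s+ds)\,dJ_\varphi(s)\rangle&=\sqrt{2\gamma}\left[N\sin\varphi+ie^{i\varphi}(N+M)\right]ds\nonumber\\
&=\sqrt{2\gamma}\left[i(N+M)\cos\varphi-M\sin\varphi\right]ds .
\end{align}
Finally, $\langle\mathbf x^2\rangle=2(N+M+1)$ and $\langle\mathbf y^2\rangle=2(N-M+1)$. For $t>0$ we obtain
\begin{equation}
\langle j_\psi(t)j_\varphi(0)\rangle=2\gamma\sin\psi\left[i(1-\epsilon)\cos\varphi-\tfrac12(1-r)\sin\varphi\right]e^{-2\gamma t}.\label{corr}
\end{equation}
Negative times follow by Hermitian conjugation, and there is a term $e^{i(\varphi-\psi)}\delta(t)$. The spectra $S_{\psi,\varphi}(\omega)=\int dt\,e^{i\omega t}\langle j_\psi(t)j_\varphi(0)\rangle$ are therefore
\begin{equation}
S_{0,0}=1,\qquad S_{\pi/2,\pi/2}=\frac{\Omega^2+r}{1+\Omega^2},\qquad S_{0,\pi/2}=S_{\pi/2,0}^*=i\,\frac{\epsilon+i\Omega}{1+i\Omega}.\label{S}
\end{equation}
The commutator in (\ref{B}) is $S_{0,\pi/2}(\omega)-S_{\pi/2,0}(-\omega)$. The spectrum $V_\psi$ is the even part of $S_{\psi,\psi}$, where $j_\psi=j_0\cos\psi+j_{\pi/2}\sin\psi$ and $\mathrm{Re}\,S_{0,\pi/2}$ is odd in $\omega$. This proves (B).

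We can now return to the paradox. The uncertainty principle for these observables is the positivity of the matrix (\ref{S}). It requires
\begin{equation}
V_0V_{\pi/2}\geq\frac{\Omega^2+\epsilon^2}{1+\Omega^2},\qquad\text{while in fact}\qquad V_0V_{\pi/2}=\frac{\Omega^2+r}{1+\Omega^2}.\label{UR}
\end{equation}
The inequality $r\geq\epsilon^2$ is just the intracavity relation $\langle\mathbf x^2\rangle\langle\mathbf y^2\rangle\geq4$. Above threshold $r$ and $\epsilon$ are of order $1/N$, as we check below for the DOPO. Hence (\ref{Vlin}) is a minimum-uncertainty spectrum at every frequency. The detected quadratures commute only at $\omega=0$ and $N\to\infty$, and outside the cavity bandwidth they form an ordinary canonical pair. The commutator differs from that of a free field because the LO is itself an operator of the source. A similar effect is known for the field inside a feedback loop \cite{Loop}.

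The LO in (\ref{j}) is an idealization, as is that of \cite{PRL}. The latter has constant modulus and follows a stochastic phase-space variable. Ours is an operator, with modulus $R$, and the noise floor $r$ refers to this definition. Note also that (\ref{corr}) gives $\langle[j_\psi(t),j_\psi(0)]\rangle=2i\gamma(1-\epsilon)\sin2\psi\,e^{-2\gamma t}$ for $t>0$. At intermediate phases $j_\psi$ thus fails to commute with itself, and cannot literally be a photocurrent. Statement (C) is free of this idealization, since it concerns only measurements on the emitted light.

\medskip
\textit{Where the noise goes}. To prove (C) we apply a rotation that varies slowly in time, in the spirit of the Mermin--Wagner argument \cite{MW}. Let $T>t$ be the time at which the second measurement ends, and let $\mathcal J(s)$ be the output flux of angular momentum, that is, the difference of the photon fluxes of the modes $\pm1$. Define
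\begin{equation}
G=L(T)+\int_0^Tf(s)\,\mathcal J(s)\,ds,\qquad
f(s)=\begin{cases}0,&s<0,\\[2pt] \dfrac{1+2\gamma s}{2+2\gamma t},&0\leq s<t,\\[6pt] 1,&s\geq t.\end{cases}
\end{equation}
All the terms of $G$ commute. The unitary $e^{-i\phi G}$ leaves the light of the first measurement unchanged and rotates that of the second by $\phi$.

Let $\Pi$ be the positive operator measure of the pair $(\theta_1,\theta_2)$, and put $\mathsf S=\int\sin\Delta\theta\,d\Pi$ and $\mathsf C=\int\cos\Delta\theta\,d\Pi$. Covariance gives $i[G,\mathsf S]=\mathsf C$. Also $\mathsf S^2\leq\int\sin^2\Delta\theta\,d\Pi$, as for any positive operator measure. Robertson's inequality then reads
\begin{equation}
4\langle G^2\rangle\langle\sin^2\Delta\theta\rangle\geq\langle\cos\Delta\theta\rangle^2.\label{Rob}
\end{equation}

The distribution of $G$ is that of an experiment which counts the photons of the modes $\pm1$ during $(0,T)$ and then measures $L$. We may also monitor the jumps of $\mathcal L_0$, since this does not alter the distribution. The state at time $0$ is a mixture of eigenstates of $L$. Along each quantum trajectory the state remains an eigenstate, because the no-jump evolution and the jumps of $\mathcal L_0$ commute with $L$. Its eigenvalue $\ell(s)$ changes by $\mp1$ when a photon $\pm1$ is counted. Hence $\mathcal J\,ds=-d\ell$, and $G$ takes the value
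\begin{equation}
\ell(T)-\int_0^Tf\,d\ell=\int\ell\,df=\frac{1}{2+2\gamma t}\left[\ell(0)+\ell(t)+2\gamma\int_0^t\ell(s)\,ds\right].
\end{equation}
By $\mathcal L^\dagger L=-2\gamma L$ and (\ref{L2}),
\begin{equation}
\langle\ell(s)\ell(s')\rangle=\frac N2e^{-2\gamma|s-s'|}.\label{ll}
\end{equation}
For every $s\in[0,t]$ one has $\int e^{-2\gamma|s-s'|}df(s')=1/(1+\gamma t)$. Since $df$ has total mass one,
\begin{equation}
\langle G^2\rangle=\frac{N}{2(1+\gamma t)} .
\end{equation}
Inserting this in (\ref{Rob}) proves (C).

Equation (\ref{ll}) says that $\mathcal J$ has the twin-beam spectrum $\Omega^2/(1+\Omega^2)$ in units of shot noise \cite{Twin}, which is the squeezed spectrum in (\ref{Vlin}). It is this squeezing that makes $\langle G^2\rangle$ small and so forces the orientation to spread.

For small angles, (\ref{C}) becomes $\langle\Delta\theta^2\rangle\gtrsim(1+\gamma t)/2N$. The slope $\gamma/2N$ is the limit that Wiseman \cite{Wiseman} obtained for a laser by an uncertainty argument for a coherent intracavity state. It is also the smallest slope found semiclassically in \cite{CC}. Inequality (\ref{C}) needs no assumption on the state beyond those listed after (\ref{ME}), and it shows that no nonlinearity in that class can do better. Comparing phase measurements on earlier and later parts of a beam is also the method of Baker \textit{et al.} \cite{Baker}, whose lasers escape this limit through a nonlinear output coupling.

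\medskip
\textit{The real phase space resort}. It remains to prove (D). We use the positive $P$ representation \cite{DG}, which for (\ref{DOPO}) is confined to a bounded real region, as Wolinsky and Carmichael \cite{WC} observed for a single mode. For $\bm\alpha,\bm\beta\in\mathbb R^2$ let
\begin{equation}
\Lambda=\frac{|\bm\alpha\rangle\langle\bm\beta|}{\langle\bm\beta|\bm\alpha\rangle},\qquad u=\sigma-\frac{\bm\alpha^2}{n_0},\qquad v=\sigma-\frac{\bm\beta^2}{n_0},
\end{equation}
where $|\bm\alpha\rangle$ and $|\bm\beta\rangle$ are coherent states. The rules $\mathbf a\Lambda=\bm\alpha\Lambda$ and $\mathbf a^\dagger\Lambda=(\nabla_\alpha+\bm\beta)\Lambda$, with their counterparts on the right, give $\mathcal L\Lambda=\mathcal G\Lambda$, where
\begin{equation}
\mathcal G=\gamma\left[\tfrac u2\nabla_\alpha^2+(u\bm\beta-\bm\alpha)\cdot\nabla_\alpha+\tfrac v2\nabla_\beta^2+(v\bm\alpha-\bm\beta)\cdot\nabla_\beta\right].\label{gen}
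\end{equation}
This generates a real diffusion in the region $u,v>0$. For $\Phi=(uv)^{-\delta}$, differentiation gives
\begin{equation}
\frac{\mathcal G\Phi}{\Phi}=\frac{4\gamma\delta}{n_0}\left[1+\bm\alpha\cdot\bm\beta-(n_0-1-\delta)w\right],\qquad
w=\frac1{2n_0}\left(\frac{\bm\alpha^2}{u}+\frac{\bm\beta^2}{v}\right).\label{Phi}
\end{equation}
For $0<\delta<n_0-1$ this ratio is bounded above, while $\Phi$ diverges at the boundary. The boundary is therefore never reached. By It\^o's formula the average of $\Lambda$ solves the master equation, with no boundary terms.

The diffusion is reversible with respect to the density
\begin{equation}
P\propto(uv)^{n_0-1}e^{2\bm\alpha\cdot\bm\beta},\label{P}
\end{equation}
a real form of the known stationary solution \cite{MG}. Indeed, $\mathcal G=(\gamma/2P)[\nabla_\alpha\cdot uP\nabla_\alpha+\nabla_\beta\cdot vP\nabla_\beta]$. Writing $\mathbb E$ for the stationary average, $-\mathcal G$ is the self-adjoint operator on $L^2(P)$ associated with the form
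\begin{equation}
\mathcal E(F)=\frac\gamma2\,\mathbb E\left[u|\nabla_\alpha F|^2+v|\nabla_\beta F|^2\right].
\end{equation}
The state $\mathbb E[\Lambda]$ is the one reached from the vacuum $\bm\alpha=\bm\beta=0$.

Put $\mathbf z=\bm\alpha+\bm\beta$. Since $\mathbf a\Lambda+\Lambda\mathbf a^\dagger=\mathbf z\Lambda$, the normally and time ordered moments of $\mathbf x$ are the moments of the process $\mathbf z$. Homodyne detection of both components of $\mathbf x$ therefore gives a record distributed as
\begin{equation}
\mathbf I(s)=\sqrt{2\gamma}\,\mathbf z(s)+\bm\xi(s),\label{I}
\end{equation}
with $\bm\xi$ an independent unit white noise. Moreover,
\begin{equation}
C(t)=\mathbb E[\mathbf z(t)\cdot\mathbf z(0)]=\int e^{-\lambda t}d\nu(\lambda),\label{nu}
\end{equation}
where $\nu$ is the spectral measure of $-\mathcal G$ for the function $\zeta=z_1+iz_2$. This function has unit charge, meaning that it is multiplied by $e^{i\phi}$ when $\bm\alpha$ and $\bm\beta$ are both rotated by $\phi$. The generator preserves the charge.

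We first bound the decay rate from below. Let $F=he^{iS}$, with $h=|F|$, be a function of unit charge. We may take it smooth and compactly supported, since the boundary is not reached. Wherever $h>0$ we have $\bm\alpha^\perp\cdot\nabla_\alpha S+\bm\beta^\perp\cdot\nabla_\beta S=1$. The Cauchy--Schwarz inequality gives $u|\nabla_\alpha S|^2+v|\nabla_\beta S|^2\geq1/(2n_0w)$, and so
\begin{equation}
\mathcal E(F)\geq\mathcal E(h)+\mathbb E\left[\frac{\gamma h^2}{4n_0w}\right].
\end{equation}
An integration by parts shows that
\begin{equation}
\mathcal E(h)+\mathbb E\left[h^2\,\frac{\mathcal G\Phi}{\Phi}\right]=\frac\gamma2\,\mathbb E\left[\Phi^2\left(u\Big|\nabla_\alpha\frac h\Phi\Big|^2+v\Big|\nabla_\beta\frac h\Phi\Big|^2\right)\right]\geq0 .
\end{equation}
Hence $\mathcal E(F)\geq\mathbb E[U|F|^2]$, with $U=\gamma/(4n_0w)-\mathcal G\Phi/\Phi$.

Write $m=\sigma-1$. We have $\bm\alpha^2=\sigma n_0w_\alpha/(1+w_\alpha)$ with $w_\alpha=\bm\alpha^2/(n_0u)$, and likewise for $\bm\beta$, where $w=(w_\alpha+w_\beta)/2$. Concavity and convexity give
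\begin{equation}
\bm\alpha\cdot\bm\beta\leq\frac{\bm\alpha^2+\bm\beta^2}{2}\leq\frac{\sigma n_0w}{1+w}\leq\bar N+\frac{n_0}{\sigma}(w-m),\qquad\frac1w\geq\frac1m-\frac{w-m}{m^2}.
\end{equation}
Together with (\ref{Phi}), these imply for any $\delta>0$
\begin{equation}
\frac{n_0U}{\gamma}\geq\frac1{4m}-4\delta(\sigma+\delta m)+(w-m)\left[4\delta\left(\frac{\bar N}{\sigma}-1-\delta\right)-\frac1{4m^2}\right].\label{U}
\end{equation}
We may assume $\eta<1/4$, since otherwise (\ref{D1}) follows from (\ref{nu}). Then $\bar N/\sigma>4$, so that $\bar N/\sigma-1-\delta\geq\bar N/2\sigma$ for $0\leq\delta\leq\bar N/4\sigma$. The square bracket in (\ref{U}) is negative at $\delta=0$ and positive at $\delta=\bar N/4\sigma$. We choose $\delta$ to be a zero between these values. It satisfies $\delta\leq\sigma/(8m^2\bar N)=\eta/(8\sigma m)$, and in particular $\delta m\leq\sigma$. Therefore
\begin{equation}
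U\geq\frac{\gamma}{4\bar N}(1-32m\sigma\delta)\geq\frac{\gamma}{4\bar N}(1-4\eta)\equiv\Gamma_- .
\end{equation}
The spectrum of $-\mathcal G$ in the sector of unit charge thus lies in $[\Gamma_-,\infty)$, which proves (\ref{D1}).

For the remaining claims we let $n_0\to\infty$. The density (\ref{P}) can be written as
\begin{equation}
P\propto\frac1{uv}\exp\left[n_0g(\bm\alpha^2/n_0)+n_0g(\bm\beta^2/n_0)-|\bm\alpha-\bm\beta|^2\right],\qquad g(s)=\ln(\sigma-s)+s .
\end{equation}
The function $g$ is strictly concave, with its maximum at $s=m$ and $g''(m)=-1$. The exponent is thus largest on the circle $\bm\alpha=\bm\beta$, $\bm\alpha^2=\bar N$, and is nondegenerate across it. Laplace's method shows that the distance to this circle has bounded moments of all orders. It also shows that averages of smooth rotation-invariant functions of $(\bm\alpha,\bm\beta)/\sqrt{n_0}$ equal their values on the circle up to $O(n_0^{-1})$. In particular $N=\mathbb E[\bm\alpha\cdot\bm\beta]=\bar N+O(1)$.

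To leading order, the tangential and radial components of $\bm\alpha-\bm\beta$ are Gaussian with variances $1/2$ and $1/2\sigma$. Since $\langle\mathbf y^2\rangle=2-\mathbb E|\bm\alpha-\bm\beta|^2$ and $\langle\mathbf x^2\rangle=2+\mathbb E|\mathbf z|^2$, the constants in (B) are
\begin{equation}
r=\frac{3\sigma-1}{8\sigma\bar N}\left[1+O(n_0^{-1})\right],\qquad\epsilon=\frac1{2\bar N}\left[1+O(n_0^{-1})\right].
\end{equation}

To bound the decay rate from above, let $F$ be $\zeta/|\zeta|$ times a smooth rotation-invariant cutoff, normalized in $L^2(P)$. The cutoff is fixed in the scaled variables, equals one near the circle, and vanishes near $\zeta=0$ and near the boundary. It contributes only exponentially small terms. On the circle $u=v=1$ and $|\mathbf z|^2=4\bar N$, so that
\begin{equation}
\Gamma_+\equiv\mathcal E(F)=\frac{\gamma}{4\bar N}\left[1+O(n_0^{-1})\right],\qquad\left\|\frac{\zeta}{\|\zeta\|}-F\right\|=O(n_0^{-1/2}).\label{trial}
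\end{equation}
The spectral measure of $F$ lies in $[\Gamma_-,\infty)$ and has mean $\Gamma_+$. By Markov's inequality, at least half of it lies in $[\Gamma_-,2\Gamma_+-\Gamma_-]$. By (\ref{trial}), $\nu$ also has weight in this interval when $n_0$ is large. This proves the first relation in (\ref{D2}). Jensen's inequality gives $e^{-\Gamma_+t}\leq\mathbb E[F^*e^{t\mathcal G}F]\leq e^{-\Gamma_-t}$. Both bounds equal $e^{-\gamma t/4\bar N}+O(n_0^{-1})$ uniformly in $t$, and (\ref{trial}) then gives the second relation.

Finally we exhibit measurements that attain (\ref{C}). Fix $t$ and a window length $\tau$, and let $k(s)\propto e^{-2\gamma s}$ be normalized to unit integral on $(0,\tau)$. Let $\theta_1$ and $\theta_2$ be the polar angles of
\begin{equation}
\mathbf p_1=\frac1{\sqrt{2\gamma}}\int_0^\tau k(s)\,\mathbf I(-s)\,ds,\qquad\mathbf p_2=\frac1{\sqrt{2\gamma}}\int_0^\tau k(s)\,\mathbf I(t+s)\,ds,
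\end{equation}
and take $\theta_0=0$. These measurements are covariant.

In what follows, $O(\cdot)$ refers to moments of every order at fixed $\gamma$, $t$ and $\tau$. Deviations of order $\sqrt{n_0}$ then have a probability smaller than any power of $n_0$ and can be discarded. By (\ref{gen}),
\begin{equation}
d\mathbf z=\bm\mu\,ds+\sqrt{\gamma(u+v)}\,d\mathbf W,\qquad\bm\mu=\gamma\left[(u-1)\bm\beta+(v-1)\bm\alpha\right],
\end{equation}
with $\mathbf W$ a plane Wiener process. Laplace's method gives $u,v=1+O(n_0^{-1/2})$, $\bm\alpha-\bm\beta=O(1)$ and $|\mathbf z|=2\sqrt{\bar N}+O(1)$. It follows that $\bm\mu=O(1)$ and $\mathbf z(s)-\mathbf z(-\tau)=O(1)$, and also that
\begin{equation}
\mathbf z^\perp\cdot\bm\mu=\gamma(u-v)\,\bm\alpha^\perp\cdot(\bm\beta-\bm\alpha)=O(1).
\end{equation}
Along the direction $\mathbf n=\mathbf z^\perp(-\tau)/|\mathbf z(-\tau)|$ the drift is therefore $O(n_0^{-1/2})$. Hence $\mathbf n\cdot\mathbf z(s)$ is, up to $O(n_0^{-1/2})$, a Brownian motion whose variance grows at the rate $2\gamma$.

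Since $\mathbf p_j=\mathbf z(-\tau)+O(1)$, we have $\langle\cos\Delta\theta\rangle\to1$ and $2\sqrt{\bar N}\sin\Delta\theta=\mathbf n\cdot(\mathbf p_2-\mathbf p_1)+O(n_0^{-1/2})$. Adding the independent contributions of the Brownian motion and of the white noise in (\ref{I}), we find
\begin{equation}
\lim_{n_0\to\infty}4N\langle\sin^2\Delta\theta\rangle=2\gamma t+4\gamma\int_0^\tau\left(\int_s^\tau k\right)^2ds+\frac1\gamma\int_0^\tau k^2\,ds .
\end{equation}
Each of the last two terms tends to one as $\tau\to\infty$. The limit is $2(1+\gamma t)$, which is equality in (\ref{C}). This completes the proof of (D).

\medskip
\textit{Conclusions}. The canonical structure proposed in \cite{Notes} holds exactly inside the cavity once the orientation is defined through the amplitude quadratures. It does not carry over to the output quadratures, whose commutator depends on frequency and has just the size that the observed spectrum allows. The transfer of noise to the orientation is expressed by the uncertainty relation (\ref{C}), which holds for every rotationally invariant nonlinearity with linear damping into vacuum. For the DOPO with an adiabatically eliminated pump we have shown that this relation is asymptotically an equality, including its constant term. The orientation of this oscillator therefore diffuses as slowly as its squeezing permits.

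\begin{thebibliography}{99}
\bibitem{PRL} C. Navarrete-Benlloch, E. Rold\'an, and G. J. de Valc\'arcel, Phys. Rev. Lett. \textbf{100}, 203601 (2008).
\bibitem{Notes} C. Navarrete-Benlloch, E. Rold\'an, and G. J. de Valc\'arcel, \textit{On canonical pairs in two-transverse-mode DOPOs}, arXiv:0802.4356.
\bibitem{PRA} C. Navarrete-Benlloch, A. Romanelli, E. Rold\'an, and G. J. de Valc\'arcel, Phys. Rev. A \textbf{81}, 043829 (2010); arXiv:0904.0049.
\bibitem{GH} R. Graham and H. Haken, Z. Phys. \textbf{210}, 276 (1968).
\bibitem{RD} M. D. Reid and P. D. Drummond, Phys. Rev. A \textbf{40}, 4493 (1989).
\bibitem{CC} S. Chen and A. A. Clerk, arXiv:2604.25864.
\bibitem{Luis} A. Luis and L. L. S\'anchez-Soto, Phys. Rev. A \textbf{48}, 4702 (1993).
\bibitem{SW} J. H. Shapiro and S. S. Wagner, IEEE J. Quantum Electron. \textbf{20}, 803 (1984).
\bibitem{Hradil} Z. Hradil, Quantum Opt. \textbf{4}, 93 (1992).
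\bibitem{Graham} R. Graham, Phys. Rev. Lett. \textbf{52}, 117 (1984).
\bibitem{GC} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{Loop} H. M. Wiseman and G. J. Milburn, Phys. Rev. A \textbf{49}, 4110 (1994).
\bibitem{MW} N. D. Mermin and H. Wagner, Phys. Rev. Lett. \textbf{17}, 1133 (1966).
\bibitem{Twin} S. Reynaud, C. Fabre, and E. Giacobino, J. Opt. Soc. Am. B \textbf{4}, 1520 (1987).
\bibitem{Wiseman} H. M. Wiseman, Phys. Rev. A \textbf{60}, 4083 (1999).
\bibitem{Baker} T. J. Baker, S. N. Saadatmand, D. W. Berry, and H. M. Wiseman, Nat. Phys. \textbf{17}, 179 (2021).
\bibitem{DG} P. D. Drummond and C. W. Gardiner, J. Phys. A \textbf{13}, 2353 (1980).
\bibitem{WC} M. Wolinsky and H. J. Carmichael, Phys. Rev. Lett. \textbf{60}, 1836 (1988).
\bibitem{MG} K. J. McNeil and C. W. Gardiner, Phys. Rev. A \textbf{28}, 1560 (1983).
\end{thebibliography}

\end{document}
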